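\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\NE}{\overline{NE}}
\DeclareMathOperator{\Nlc}{Nlc}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{step}{Step}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\numberwithin{equation}{section}

\title[Cone and contraction via algebraic models]
{The analytic cone and contraction theorem via algebraic models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fujino's cone and contraction theorem for
normal pairs that are projective over a complex analytic space.
Using Popescu's theorem, we map a neighborhood of any fiber to an
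algebraic normal pair, usually of larger dimension, without changing
the fiber or its intersection with the non-lc locus. The theorem then
follows from algebraic results and elementary convexity. No analytic
vanishing theorem of Kodaira type is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cone theorem goes back to Mori \cite{mori}. Its extension to
kawamata log terminal pairs, together with the contraction theorem, is
the work of Kawamata, Koll\'ar, Reid, Shokurov, and others (see
\cite{km}). Ambro \cite{ambro} and Fujino \cite{fundamental} treated
algebraic pairs with arbitrary singularities. For projective morphisms
of complex analytic spaces, the kawamata log terminal case is due to
Nakayama \cite{nakayama} and the general case to Fujino \cite{source}.

Fujino's proof rebuilds the algebraic theory in the analytic category.
It starts from the strict support condition and the vanishing theorem
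for analytic simple normal crossing pairs \cite{vanishing} (see
\cite{ff} and \cite{murayama} for other approaches to such theorems).
It then develops log canonical centers and proves non-vanishing,
basepoint-free, and rationality theorems. The later proof by quasi-log
structures \cite[Theorem 9.2]{quasilog} has the same foundation.
Here we show that all of these analytic results can be bypassed by one
construction on a log resolution.

\begin{say}[Setting]\label{setting}
A \emph{normal pair} $(X,\Delta)$ is a normal complex variety $X$
with an effective $\mathbb R$-divisor $\Delta$ for which $K_X+\Delta$
is $\mathbb R$-Cartier. The closed set where it is not log canonical
is denoted by $\Nlc(X,\Delta)$.

Let $\pi\colon X\to Y$ be a projective morphism of complex analytic
spaces, and let $W\subset Y$ be compact. A \emph{curve over $W$} is an
integral curve in a fiber $\pi^{-1}(w)$ with $w\in W$. Pair these curves
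with the line bundles defined over neighborhoods of $W$. Passing to
numerical classes with real coefficients gives vector spaces
$N_1(X/Y;W)$ and $N^1(X/Y;W)$. The curves over $W$ generate a closed
convex cone $\NE(X/Y;W)$. Those lying in $\Nlc(X,\Delta)$ generate a
closed convex subcone $\NE(X/Y;W)_{\Nlc(X,\Delta)}$. We abbreviate these
four objects to $N_1$, $N^1$, $\NE$, and $\NE_{\Nlc}$.
\end{say}

\subsection{Main theorem}
We prove the whole of \cite[Theorem 1.2]{source}.

\begin{thm}[Cone and contraction theorem]\label{main}
In the setting of {\rm\ref{setting}}, suppose that
$\dim N^1<\infty$. Then there are rays $R_j$ for which the following
statements hold.
\begin{itemize}
\item[(1)] $\NE=\NE_{(K_X+\Delta)\geq0}+\NE_{\Nlc}+\sum_jR_j$.
\item[(2)] The $R_j$ are exactly the $(K_X+\Delta)$-negative extremal
rays of $\NE$ that meet $\NE_{\Nlc}$ only in $0$.
\item[(3)] For every $\pi$-ample $\mathbb R$-line bundle $\mathcal A$,
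only finitely many $R_j$ are $(K_X+\Delta+\mathcal A)$-negative.
Thus the $R_j$ are discrete in $\NE_{(K_X+\Delta)<0}$.
\item[(4)] Suppose that a face $F$ of $\NE$ meets
$\NE_{(K_X+\Delta)\geq0}+\NE_{\Nlc}$ only in $0$. After shrinking $Y$
around $W$, there is a projective morphism $\varphi_F\colon X\to Z$
over $Y$, with $Z$ projective over $Y$, such that:
\begin{itemize}
\item[(i)] a curve $C$ over $W$ is contracted exactly when $[C]\in F$;
\item[(ii)] $\mathcal O_Z\to(\varphi_F)_*\mathcal O_X$ is an isomorphism;
\item[(iii)] every line bundle on $X$ of degree zero on all curves with
class in $F$ is, after a further shrinking of $Y$ around $W$, the
pull-back of a line bundle on $Z$.
\end{itemize}
\item[(5)] Each $R_j$ is spanned by a possibly singular rational curve
$C$ with $0<-(K_X+\Delta)\cdot C\leq2\dim X$.
\end{itemize}
Suppose in addition that $(X,\Delta)$ is log canonical and that
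$K_X+\Delta$ is not nef over $W$.
\begin{itemize}
\item[(6)] Let $H\geq0$ be an $\mathbb R$-Cartier $\mathbb R$-divisor
with $(X,\Delta+H)$ log canonical and $K_X+\Delta+H$ nef over $W$. Set
\[
\lambda:=\inf\{t\geq0\mid K_X+\Delta+tH\text{ is nef over }W\}.
\]
Then $K_X+\Delta+\lambda H$ is nef over $W$ and vanishes on some $R_j$.
\item[(7)] The same conclusion holds if $H$ is instead an
$\mathbb R$-line bundle, ample over $W$, with $K_X+\Delta+H$ nef
over $W$.
\end{itemize}
\end{thm}

The new ingredient is the following theorem. We write $X_y$ for the
reduced fiber over $y$.

\begin{thm}[Algebraic models]\label{model}
Let $(X,\Delta)$ be a normal pair, $\pi\colon X\to Y$ a projective
morphism of complex analytic spaces, $y\in\pi(X)$, and $\mathcal L$ an
$\mathbb R$-line bundle on $X$. After shrinking $Y$ around $y$, there
are an algebraic normal pair $(X',\Delta')$, projective over an affine
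variety $S$, a point $s\in S$, and a holomorphic map $g\colon X\to X'$
such that:
\begin{itemize}
\item[(a)] $g$ induces an isomorphism $X_y\simeq X'_s$, which carries
$X_y\cap\Nlc(X,\Delta)$ onto $X'_s\cap\Nlc(X',\Delta')$;
\item[(b)] $g^*(K_{X'}+\Delta')=K_X+\Delta$ as $\mathbb R$-line bundles;
\item[(c)] $\mathcal L=g^*\mathcal L'$ for an algebraic
$\mathbb R$-line bundle $\mathcal L'$ on $X'$. If $\mathcal L$ is a line
bundle, then so is $\mathcal L'$, and the equality holds in $\Pic(X)$.
\end{itemize}
\end{thm}

We use it only through the next statement, which supplies both the
rational curves and the contractions in Theorem \ref{main}.

\begin{thm}[Rational curves or free multiples]\label{local}
Let $(X,\Delta)$, $\pi$, $y$, and $\mathcal L$ be as in Theorem
\ref{model}. Suppose that $\mathcal L-(K_X+\Delta)$ is ample on $X_y$
and that $\mathcal L$ is ample on $X_y\cap\Nlc(X,\Delta)$. Then one of
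the following holds.
\begin{itemize}
\item[(a)] There is a rational curve $C\subset X_y$ with
$\mathcal L\cdot C<0$ and $0<-(K_X+\Delta)\cdot C\leq2\dim X_y$.
\item[(b)] $\mathcal L$ is nef on $X_y$. If it is a line bundle, then
$y$ has a neighborhood $U$ such that
$\mathcal L^{\otimes m}|_{\pi^{-1}(U)}$ is globally generated for all
$m\gg0$.
\end{itemize}
\end{thm}

\begin{rem}[What is assumed]
From the minimal model program we quote only results on algebraic
varieties: the cone and contraction theorem, the basepoint-free theorem,
and a bound for rational curves (Theorems \ref{algebraic} and
\ref{length}). The proof in \cite{source} also quotes the last two, in
their versions for quasi-log schemes. These results do not apply to
$\pi$ itself, even locally on $Y$. For instance, a family of plane
quartics over a disc with Zariski dense image in moduli is not locally
isomorphic to an algebraic family over a curve. This is why we allow
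$\dim X'>\dim X$. We do not reprove the other results of \cite{source},
such as those on log canonical centers.
\end{rem}

\begin{rem}[Related work]
Koll\'ar, Nicaise, and Xu \cite{knx} used algebraic families over larger
bases to run minimal model programs over one-dimensional bases; see
also \cite[35]{moishezon}. Murayama \cite{murayama} reduced vanishing
theorems to the case of varieties by a limit argument with
Zariski--Riemann spaces. Lyu and Murayama \cite{lm} passed from analytic
spaces to excellent schemes by GAGA, and proved the basic theorems
there for divisorially log terminal pairs. Theorem \ref{model} belongs
to this circle of ideas, and Popescu's theorem is a standard tool for
such reductions. In Section \ref{sec-main}, the passage from a degree
bound to the shape of the cone follows Mori \cite{mori}, and the
construction of support functions is the usual one
\cite[Chapter 3]{km}. The proof of (6) is a shortened form of an argument
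of Shokurov and Birkar (see \cite{birkar}).
\end{rem}

Section \ref{sec-pre} lists the facts that we use. Theorems
\ref{model}, \ref{local}, and \ref{main} are proved in Sections
\ref{sec-model}, \ref{sec-local}, and \ref{sec-main}, respectively.

Shrinking $Y$ may disconnect $X$. We therefore allow the space
underlying a normal pair, analytic or algebraic, to be disconnected of
pure dimension. Smooth divisors may be disconnected too. Shrinking $Y$
around $W$ changes none of $N_1$, $N^1$, $\NE$, and $\NE_{\Nlc}$.

\section{Preliminaries}\label{sec-pre}

We first recall some elementary facts and then state the quoted
theorems.

\begin{say}[Ampleness]\label{open}
An \emph{$\mathbb R$-line bundle} is an element of
$\Pic(X)_{\mathbb R}:=\Pic(X)\otimes\mathbb R$. It is \emph{ample} or
\emph{nef over $W$} if it is so on $X_w$ for all $w\in W$. Ampleness on
one fiber of a projective morphism implies relative ampleness over a
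neighborhood, which in the algebraic case can be taken Zariski open.
For line bundles, see \cite[Proposition 1.4]{nakayama} and
\cite[Theorem 1.2.17]{lazarsfeld}. The general case follows by perturbing
coefficients: an $\mathbb R$-line bundle that is ample on a fiber is a
positive combination of line bundles that are ample on that fiber.
\end{say}

\begin{say}[Log resolutions]\label{resolution}
Let $(X,\Delta)$, $\pi$, and $W$ be as in \ref{setting}. Shrinking $Y$
around $W$, we discard the components of $\Delta$ that miss
$\pi^{-1}(W)$ and write $\Delta=\sum d_aD_a$, a finite sum. After
shrinking again, there is a projective log resolution $f\colon V\to X$
\cite[Section 13]{bm}. Write
\begin{equation}\label{crepant}
K_V+\sum_{i=1}^kb_iE_i=f^*(K_X+\Delta),
\end{equation}
where the $E_i$ are smooth and $\sum E_i$ is a reduced simple normal
crossing divisor. If $b_i<0$, then $E_i$ is $f$-exceptional. For any
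proper bimeromorphic $f$ from a manifold satisfying \eqref{crepant}
with such $E_i$, the usual discrepancy computation
\cite[2.30, 2.31]{km} gives
\begin{equation}\label{nlc}
\Nlc(X,\Delta)=\bigcup_{b_i>1}f(E_i).
\end{equation}

Now let the $d_a$ vary. The condition that $K_X+\sum d_aD_a$ be
$\mathbb R$-Cartier at every point of $\pi^{-1}(W)$ defines a rational
affine subspace, on which the $b_i$ are rational affine functions. Since
$\pi^{-1}(W)$ is compact, we can shrink $Y$ and write
\begin{equation}\label{convex}
\Delta=\sum_pr_p\Delta_p,\qquad r_p>0,\qquad\sum_pr_p=1,
\end{equation}
where the sum is finite and all $m(K_X+\Delta_p)$ are Cartier for some
integer $m>0$. In this way $K_X+\Delta$ becomes an $\mathbb R$-line
bundle, and \eqref{crepant} holds in $\Pic(V)_{\mathbb R}$. If
$(X,\Delta)$ is log canonical, we can take all $(X,\Delta_p)$ log
canonical, because the inequalities $d_a\geq0$, $b_i\leq1$ define a
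rational polytope.
\end{say}

\begin{say}[The cone of curves]\label{kleiman}
Suppose that $\dim N^1<\infty$, so that $N^1$ and $N_1$ are dual. Shrink
$Y$ so that $N^1$ has a basis of line bundles on $X$. In the dual basis,
curves have integral coordinates.

Let $\mathcal A$ be ample over $W$, and let $D\in N^1$. By \ref{open} and
the compactness of $W$, both $\mathcal A\pm\varepsilon D$ are ample over
$W$ for some $\varepsilon>0$. Hence
$\mathcal A\cdot z\geq\varepsilon|D\cdot z|$ for $z\in\NE$. It follows
that $\mathcal A$ is positive on $\NE\setminus\{0\}$ and that the sets
$\{z\in\NE\mid\mathcal A\cdot z\leq c\}$ are compact. This has three
consequences.
\begin{itemize}
\item[(a)] Curves over $W$ of bounded $\mathcal A$-degree have only
finitely many classes.
\item[(b)] A finite sum of closed convex subcones of $\NE$ is closed.
\item[(c)] If $D$ is positive on $\NE\setminus\{0\}$, it is ample over
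$W$. If $D$ is positive on $\NE_{\Nlc}\setminus\{0\}$, it is ample on
$X_w\cap\Nlc(X,\Delta)$ for all $w\in W$.
\end{itemize}
For (c), note that $D-\varepsilon\mathcal A$ is non-negative on the cone
in question for small $\varepsilon>0$, and that nef plus ample is ample
on a projective scheme.

A \emph{face} of $\NE$ is a convex subcone $F$ such that $z,z'\in\NE$
and $z+z'\in F$ imply $z,z'\in F$. It satisfies
$F=\NE\cap\langle F\rangle$, where $\langle F\rangle$ is its linear span.
In particular it is closed.
\end{say}

Put $\Lambda:=\mathbb C\{z_1,\dots,z_d\}$, the ring of convergent power
series. A projective $\Lambda$-scheme $\mathcal V$ defines a complex
space $V$, projective over a small neighborhood of $0\in\mathbb C^d$.
The closed points of $\mathcal V$ are the points of the fiber $V_0$, and
at these points $\mathcal V$ and $V$ have the same completed local rings.

\begin{thm}[Relative GAGA]\label{gaga}
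Analytification is an equivalence between coherent sheaves on
$\mathcal V$ and germs along $V_0$ of coherent sheaves on $V$. In
particular, it is bijective on closed subspaces and on isomorphism
classes of line bundles.
\end{thm}

Over closed polydiscs this is \cite[Theorem C.1.1]{at}. The stated form
is the direct limit as the radius tends to zero.

\begin{thm}[Popescu \cite{popescu}; see {\cite[Tag 07GC]{stacks}}]
\label{popescu}
Every regular noetherian $\mathbb C$-algebra, and in particular
$\Lambda$, is a filtered direct limit of smooth $\mathbb C$-algebras of
finite type.
\end{thm}

\begin{thm}[Ambro, Fujino]\label{algebraic}
Let $(X,\Delta)$ be an algebraic normal pair, projective over an affine
variety $S$. Let $\mathcal L$ be an $\mathbb R$-line bundle such that
$\mathcal L-(K_X+\Delta)$ and $\mathcal L|_{\Nlc(X,\Delta)}$ are ample
over $S$.
\begin{itemize}
\item[(i)] If $\mathcal L$ is not nef over $S$, there are an extremal ray
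$R$ of $\NE(X/S)$ with $\mathcal L\cdot R<0$ and a projective morphism
$\psi\colon X\to T$ over $S$ that contracts exactly the curves with
class in $R$.
\item[(ii)] If $\mathcal L$ is a line bundle and is nef over $S$, then
$\mathcal L^{\otimes m}$ is globally generated for all $m\gg0$.
\end{itemize}
\end{thm}

Part (i) follows from \cite[Theorem 1.1 (1)--(4)]{fundamental}, since
$\mathcal L$ is non-negative on
$\NE(X/S)_{(K_X+\Delta)\geq0}+\NE(X/S)_{\Nlc(X,\Delta)}$. Part (ii) is a
special case of \cite[Theorem 13.1]{fundamental}. Both are applied to
each component of $X$ over its image in $S$.

\begin{thm}[{\cite[Theorem 1.12]{hyperbolicity}}, for normal pairs]
\label{length}
Let $(X,\Delta)$ be an algebraic normal pair, and let $\psi\colon X\to T$
be a projective morphism of algebraic schemes with $-(K_X+\Delta)$
$\psi$-ample. Let $E\not\subset\Nlc(X,\Delta)$ be a positive-dimensional
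irreducible component of a closed fiber of $\psi$. Then $E$ contains a
rational curve $C$ with $0<-(K_X+\Delta)\cdot C\leq2\dim E$.
\end{thm}

\section{Algebraic models}\label{sec-model}

This section proves Theorem \ref{model}. We make the log resolution
algebraic first, because smoothness and normal crossings can be checked
on differentials. The singular pair is then recovered by Stein
factorization.

\begin{lem}\label{smooth}
Let $Q$ be a smooth projective variety, $Y$ an open neighborhood of
$0\in\mathbb C^d$, and $V\subset Q\times Y$ a closed submanifold of pure
codimension $r$. Let $E_1,\dots,E_k$ be smooth divisors on $V$ whose sum
is a reduced simple normal crossing divisor. Suppose that
\[
K_V+\sum b_iE_i=\Omega|_V\quad\text{in }\Pic(V)_{\mathbb R},
\]
where $b_i\in\mathbb R$ and $\Omega\in\Pic(Q)_{\mathbb R}$.

After shrinking $Y$ around $0$, we can embed it as a locally closed
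complex submanifold of a smooth affine variety $S$ so that the following
holds. There are a smooth closed subscheme $V'\subset Q\times S$ of pure
codimension $r$ and smooth divisors $E'_i$ on $V'$, whose sum is a
reduced simple normal crossing divisor, with
\[
V'\cap(Q\times Y)=V,\qquad E'_i\cap(Q\times Y)=E_i,\qquad
K_{V'}+\sum b_iE'_i=\Omega|_{V'}.
\]
The last equality holds in the algebraic group $\Pic(V')_{\mathbb R}$.
\end{lem}

\begin{proof}
\setcounter{step}{0}
\begin{step}[Descent of the equations]
By Theorem \ref{gaga}, the germs of $E_i\subset V$ come from closed
subschemes $\mathcal E_i\subset\mathcal V\subset Q\times\Spec\Lambda$.
Comparing completed local rings, we see that $\mathcal V$ is Zariski
locally defined by $r$ equations, and each $\mathcal E_i$ by one further
equation. Fix such equations on a finite affine cover.

Localize the algebras in Theorem \ref{popescu} at the preimages of the
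maximal ideal of $\Lambda$. This gives
$\Lambda=\varinjlim\Lambda_\alpha$, where $\Lambda_\alpha$ is the local
ring of a smooth affine variety $S_\alpha$ at a closed point $s_\alpha$.
The local homomorphism $\Lambda_\alpha\to\Lambda$ defines a holomorphic
germ $(Y,0)\to(S_\alpha,s_\alpha)$. For large $\alpha$, its image
contains $z_1,\dots,z_d$, so this germ is an embedding. For large
$\alpha$, the subschemes, the cover, and the equations also descend
\cite[\S8]{ega}. We obtain closed subschemes
\[
\mathcal E_{i,\alpha}\subset\mathcal V_\alpha\subset
Q\times\Spec\Lambda_\alpha,
\]
defined by the descended equations and compatible with base change.
\end{step}

\begin{step}[Smoothness]
A closed point $v$ of $\mathcal V_\alpha$ lies over $s_\alpha$, so it is
a point of $V_0$. Consider the $r$ equations of $\mathcal V_\alpha$ at
$v$, together with the further equation of each $\mathcal E_{i,\alpha}$
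through $v$. Their restrictions to $Q\times Y$ have linearly independent
differentials at $v$, by the hypotheses on $V$ and the $E_i$. Hence the
equations themselves have independent differentials. Thus
$\mathcal V_\alpha$ is regular of codimension $r$, and the
$\mathcal E_{i,\alpha}$ are regular divisors whose sum is reduced with
simple normal crossings.
\end{step}

\begin{step}[The canonical class]
Let $\mathcal N_\alpha$ be the normal bundle of $\mathcal V_\alpha$. The
$r$ equations form a local basis of the conormal bundle of each of
$\mathcal V_\alpha$, $\mathcal V$, and $V$. So these bundles correspond
under pull-back, and the classes
\[
\xi_\alpha:=(K_Q-\Omega)|_{\mathcal V_\alpha}+\det\mathcal N_\alpha
+\sum b_i\mathcal E_{i,\alpha}\in\Pic(\mathcal V_\alpha)_{\mathbb R}
\]
form a compatible system. Since $K_Y$ is trivial, adjunction shows that
their pull-back to $V$ is $K_V+\sum b_iE_i-\Omega|_V=0$. By Theorem
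\ref{gaga}, their pull-back to $\mathcal V$ is zero. We have
$\Pic(\mathcal V)=\varinjlim\Pic(\mathcal V_\alpha)$ by
\cite[8.5]{ega}, and tensoring with $\mathbb R$ commutes with direct
limits. Hence $\xi_\alpha=0$ for some large $\alpha$.

Spread out $\mathcal V_\alpha$, the $\mathcal E_{i,\alpha}$, and the
relation $\xi_\alpha=0$ over an affine neighborhood $S$ of $s_\alpha$.
Call the resulting schemes $V'$ and $E'_i$. As they are proper over $S$,
we may shrink $S$ so that the conclusions of Step 2 hold everywhere. We
may also assume that $K_S$ is trivial. By adjunction, the relation now
reads $K_{V'}+\sum b_iE'_i=\Omega|_{V'}$. The other two equalities hold
near $Q\times\{0\}$ by construction, and hence everywhere after
shrinking $Y$.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
Put $n:=\dim X$. Embedding the germ $(Y,y)$ in $(\mathbb C^d,0)$, we may
assume that $Y$ is an open neighborhood of $y=0$ in $\mathbb C^d$. We
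shrink it freely. Take $f\colon V\to X$ as in \ref{resolution}, with
$W=\{y\}$.

\setcounter{step}{0}
\begin{step}[Applying the lemma]
The classes $K_X+\Delta$ and $\mathcal L$ involve finitely many line
bundles. After shrinking $Y$, each of these is a difference of two
$\pi$-very ample line bundles generated by finitely many sections. So
there is a closed embedding $X\subset P\times Y$, with $P$ a product of
projective spaces, such that
\[
K_X+\Delta=\Omega|_X,\qquad\mathcal L=M|_X
\]
for some $\Omega,M\in\Pic(P)_{\mathbb R}$. If $\mathcal L$ is a line
bundle, we take $M\in\Pic(P)$ with $\mathcal L\simeq M|_X$.

Since $V$ is projective over a neighborhood of $y$, we can embed it in
$Q\times Y$, where $Q=\mathbb P^N\times P$, so that $f$ is induced by the
projection. Apply Lemma \ref{smooth} to \eqref{crepant}. Let $s\in S$ be
the point $y$, and put $c:=\dim S-d$. Then $\dim V'=n+c$. Shrinking $S$
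and $Y$, we may assume that every irreducible component of $V'$ and of
each $E'_i$ meets the fiber $V'_s=V_y$.
\end{step}

\begin{step}[The space $X'$ and the map $g$]
Let
\[
h\colon V'\xrightarrow{\ f'\ }X'\xrightarrow{\ \nu\ }P\times S
\]
be the Stein factorization of the projection. Then $X'$ is normal and
projective over $S$. We have $h^{-1}(P\times Y)=V$ and $h|_V=f$, so every
fiber of $f$ is a fiber of $h$. Each component of $V'$ contains a
non-empty open subset of $V$, and therefore a fiber of $h$ that is a
single point. Hence $f'$ is birational.

The fibers of $f$ are connected, so $f'$ contracts them. As $f$ is proper
and $f_*\mathcal O_V=\mathcal O_X$, there is a holomorphic map
$g\colon X\to X'$ with $f'|_V=g\circ f$. The composite $\nu\circ g$ is
the inclusion of $X$ in $P\times S$, and $g(X_y)=f'(V'_s)=X'_s$. Thus $g$
and $\nu$ induce mutually inverse isomorphisms between $X_y$ and $X'_s$.
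Moreover, (c) holds with $\mathcal L':=\nu^*M$.
\end{step}

\begin{step}[The divisor $\Delta'$]
Put $\Delta':=f'_*(\sum b_iE'_i)$. To see that it is effective, let $G$
be a component of some $E'_i$ with $b_i<0$. The set
$h(G)\cap(P\times Y)$ is non-empty and lies in $f(E_i)$, which has
dimension at most $n-2$. Locally, $P\times Y$ is defined in $P\times S$
by $c$ holomorphic equations. Since $h(G)$ is irreducible, we get
\[
\dim f'(G)=\dim h(G)\leq n-2+c=\dim X'-2.
\]
So $G$ is $f'$-exceptional, and $\Delta'\geq0$.

By Lemma \ref{smooth}, the divisor $K_{V'}+\sum b_iE'_i$ differs from the
pull-back of a divisor representing $\nu^*\Omega$ by a real combination
of principal divisors. These principal divisors come from $X'$, since
$f'$ is birational. Thus $K_{V'}+\sum b_iE'_i=f'^*D$ for an
$\mathbb R$-Cartier divisor $D$ of class $\nu^*\Omega$. Pushing forward
gives $D=K_{X'}+\Delta'$. Hence $(X',\Delta')$ is a normal pair, and (b)
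holds.

Finally, $E'_i\cap V'_s=E_i\cap V_y$ for all $i$. Applying \eqref{nlc} to
both $f'$ and $f$, we obtain
\[
X'_s\cap\Nlc(X',\Delta')=\bigcup_{b_i>1}f'(E_i\cap V_y)
=g\bigl(X_y\cap\Nlc(X,\Delta)\bigr).
\]
This completes the proof of (a).\qedhere
\end{step}
\end{proof}

\section{Rational curves and basepoint-freeness}\label{sec-local}

An extremal curve on the algebraic model need not lie in the fiber that
we are studying. In this section we use the degree bound to move it
there.

\begin{proof}[Proof of Theorem \ref{local}]
Take a model as in Theorem \ref{model}, and put
$\omega':=K_{X'}+\Delta'$ and $\mathcal A':=\mathcal L'-\omega'$. By
\ref{open}, we may shrink $S$ around $s$ so that $\mathcal A'$ and
$\mathcal L'|_{\Nlc(X',\Delta')}$ are ample over $S$. Whenever we shrink
$S$, we keep it affine and shrink $Y$ so that $g$ remains defined.

After a further shrinking of $S$, the following holds.
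\begin{itemize}
\item[$(*)$] Every integral curve $C$ in a fiber of $X'\to S$ with
$\mathcal A'\cdot C\leq2\dim X'$ is numerically equivalent over $S$ to an
effective $1$-cycle on $X'_s$.
\end{itemize}
Indeed, these curves have bounded degree in a projective embedding of
$X'$ over $S$, so they have only finitely many Hilbert polynomials. The
corresponding part of $\Hilb(X'/S)$ is projective over $S$. Each of its
finitely many irreducible components has closed image in $S$. Remove
from $S$ those images that do not contain $s$. Each remaining curve then
belongs to a flat family, over an irreducible base, with a member lying
over $s$. This proves $(*)$.

If $\mathcal L'$ is nef over $S$, then (b) follows from Theorem
\ref{algebraic} (ii) by pulling back along $g$.

Otherwise, take $R$ and $\psi\colon X'\to T$ as in Theorem
\ref{algebraic} (i). Since $\mathcal L'\cdot R<0$, the class $-\omega'$
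is numerically a positive multiple of $\mathcal A'$ on the fibers of
$\psi$, so it is $\psi$-ample. Since $\mathcal L'$ is relatively ample on
$\Nlc(X',\Delta')$, no curve in that locus is contracted by $\psi$.
Thus Theorem \ref{length} applies to every positive-dimensional
component of a fiber of $\psi$.

Applying it to any one such component gives a curve $C_0$ spanning $R$
with
\[
\mathcal A'\cdot C_0<-\omega'\cdot C_0\leq2\dim X'.
\]
By $(*)$ and the extremality of $R$, some curve in $X'_s$ spans $R$.
Hence a fiber of $\psi$ has a positive-dimensional component
$E\subset X'_s$. Applying Theorem \ref{length} to $E$ gives a rational
curve $C\subset X'_s$ with $[C]\in R$ and
$0<-\omega'\cdot C\leq2\dim X'_s$. Under the isomorphism
$X_y\simeq X'_s$, this is the curve required in (a).
\end{proof}

\section{Proof of the main theorem}\label{sec-main}

It remains to combine Theorem \ref{local} with convexity in $N_1$.

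\begin{proof}[Proof of Theorem \ref{main}]
Put $\omega:=K_X+\Delta$ and $n:=\dim X$. Define the rays $R_j$ by (2).
Call a rational curve $C$ over $W$ \emph{short} if
$0<-\omega\cdot C\leq2n$. Let $\Sigma$ be the slice of $\NE$ on which a
fixed $\pi$-ample line bundle has degree one. By \ref{kleiman}, it is
compact and convex, and it meets every ray of $\NE$.

\setcounter{step}{0}
\begin{step}[A finite decomposition]
Let $\mathcal A$ be ample over $W$. A short curve $C$ with
$(\omega+\mathcal A)\cdot C<0$ has $\mathcal A\cdot C<2n$. By
\ref{kleiman} (a), such curves have finitely many classes
$\gamma_1,\dots,\gamma_l$. We claim that
\begin{equation}\label{finite}
\NE=\NE_{(\omega+\mathcal A)\geq0}+\NE_{\Nlc}
+\sum_{i=1}^l\mathbb R_{\geq0}\gamma_i.
\end{equation}
The right side, call it $\mathcal B$, is closed by \ref{kleiman} (b). It
contains $\NE_{\omega\geq0}$ and the class of every short curve.

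Suppose that $\mathcal B\neq\NE$. Separate a point of
$\NE\setminus\mathcal B$ from $\mathcal B$ by a linear form, and add a
small multiple of $\mathcal A$. We obtain $M\in N^1$ that is positive on
$\mathcal B\setminus\{0\}$ but is not nef on $X_w$ for some $w\in W$.
The image of $\Sigma$ under $z\mapsto(\omega\cdot z,M\cdot z)$ is a
compact convex subset of $\mathbb R^2$ that misses the quadrant
$\{(u,v)\mid u\geq0,\ v\leq0\}$. Separating these two sets gives
$a,b\geq0$ with $aM-b\omega>0$ on $\Sigma$. By compactness, we may
perturb $a$ and $b$ to be positive.

By \ref{kleiman} (c), the class $\mathcal L:=(a/b)M$ satisfies the
hypotheses of Theorem \ref{local} at $w$. It is not nef on $X_w$, so it
is negative on a short curve. This contradicts its positivity on
$\mathcal B\setminus\{0\}$ and proves \eqref{finite}.
\end{step}

\begin{step}[Statements (1), (3), and (5)]
The set $\Sigma$ is the convex hull of its extreme points, so $\NE$ is the
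sum of its extremal rays. An extremal ray other than the $R_j$ lies in
$\NE_{\omega\geq0}$ or in $\NE_{\Nlc}$. This proves (1).

If $R_j$ is $(\omega+\mathcal A)$-negative, then by \eqref{finite} and
extremality it is spanned by one of $\gamma_1,\dots,\gamma_l$. The open
half-spaces $\{\omega+\varepsilon\mathcal A<0\}$, for $\varepsilon>0$,
cover $\{\omega<0\}$. This proves (3) and (5).
\end{step}

\begin{step}[The contraction]
Let $F$ be as in (4). Since $\omega$ is negative on the compact set
$F\cap\Sigma$, we can choose $\mathcal A$ so that $\omega+\mathcal A$ is
negative there too. Let $\mathcal B'$ be the closed cone obtained from
the right side of \eqref{finite} by omitting the $\gamma_i$ that lie in
$F$. Since $F$ is a face, it is generated by the omitted $\gamma_i$, and
\[
\NE=F+\mathcal B',\qquad\langle F\rangle\cap\mathcal B'=\{0\}.
\]
Separating the compact convex set $\mathcal B'\cap\Sigma$ from
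$\langle F\rangle$ gives a class in $F^\perp$ that is positive on
$\mathcal B'\setminus\{0\}$. This positivity is an open condition, and
$F^\perp$ is a rational subspace because $F$ is generated by curves. So
we may take the class to be that of a line bundle $\mathcal L$. Then
$\mathcal L$ is nef over $W$ and $F=\NE\cap\mathcal L^\perp$.

On $\Sigma$, the function $\mathcal L$ is non-negative, and $-\omega$ is
positive wherever $\mathcal L$ vanishes. Replacing $\mathcal L$ by a
multiple, we may therefore assume that $\mathcal L-\omega>0$ on $\Sigma$.
Also, $\mathcal L$ is positive on $\NE_{\Nlc}\setminus\{0\}$. By
\ref{kleiman} (c), Theorem \ref{local} applies at every $w\in W$, and
alternative (b) holds. Since $W$ is compact, some
$\mathcal L^{\otimes m}$ with $m>0$ is $\pi$-generated after shrinking
$Y$ around $W$. Let $\varphi=\varphi_F\colon X\to Z$ be given by the Stein
factorization of $X\to\mathbb P_Y(\pi_*\mathcal L^{\otimes m})$. Then
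$\varphi$ and $Z\to Y$ are projective, and (i) and (ii) hold.
\end{step}

\begin{step}[Descent of line bundles]
Let $\mathcal M$ be a line bundle as in (iii), and let $q\in Z$ lie over
$W$. On the fiber $\varphi^{-1}(q)$, both $\mathcal M$ and $\mathcal L$
are numerically trivial, so $\mathcal M-\omega$ is ample. This fiber
meets $\Nlc(X,\Delta)$ in a finite set, since
$F\cap\NE_{\Nlc}=\{0\}$. By Theorem \ref{local}, applied to $\varphi$ at
$q$, both $\mathcal M^{\otimes m}$ and $\mathcal M^{\otimes(m+1)}$ are
globally generated near the fiber for large $m$.

Choose a section of either bundle that is non-zero at some point of the
fiber. On each integral curve in the fiber, it vanishes identically or
nowhere, because the degree is zero. The fiber is connected and
projective, hence connected by chains of curves, so the section has no
zero on it. Thus both powers, and therefore $\mathcal M$, are trivial
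over a neighborhood of $q$. By (ii), over this neighborhood
$\varphi_*\mathcal M$ is invertible and
$\varphi^*\varphi_*\mathcal M\to\mathcal M$ is an isomorphism. Since
$Z\to Y$ is proper, these neighborhoods cover $Z$ after shrinking $Y$
around $W$. This proves (iii).
\end{step}

\begin{step}[Statements (6) and (7)]
Nefness over $W$ is a closed condition in $N^1$. Hence
$0<\lambda\leq1$, and $D:=\omega+\lambda H$ is nef over $W$. For each
$j$, let $\Gamma_j$ be a curve spanning $R_j$ of least degree with
respect to a fixed $\pi$-ample line bundle. For every log canonical pair
$(X,B)$ defined over a neighborhood of $W$, we have
\begin{equation}\label{bound}
(K_X+B)\cdot\Gamma_j\geq-2n.
\end{equation}
Indeed, if the left side is negative, apply (5) to $(X,B)$ and use the
minimality of $\Gamma_j$.

We claim that the numbers $D\cdot\Gamma_j$ take only finitely many values
in $[0,1]$. In case (7), the inequality $D\cdot\Gamma_j\leq1$ and
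\eqref{bound} give $\lambda H\cdot\Gamma_j\leq2n+1$, so the claim follows
from \ref{kleiman} (a). In case (6), the pair $(X,\Delta+\lambda H)$ is
log canonical. By \eqref{convex}, we can write $D=\sum r_p(K_X+B_p)$,
with $(X,B_p)$ log canonical and $m(K_X+B_p)$ Cartier. If
$D\cdot\Gamma_j\leq1$, then \eqref{bound} shows that
\[
(K_X+B_p)\cdot\Gamma_j\in\tfrac1m\mathbb Z\cap
\bigl[-2n,\ (2n+1)/r_p\bigr]
\]
for every $p$. The claim follows again.

Suppose that $D$ vanishes on no $R_j$. By the claim, there is
$\varepsilon>0$ with $D\cdot\Gamma_j\geq2n\varepsilon$ for all $j$. Then
$D+\varepsilon\omega$ is non-negative on every $R_j$ by \eqref{bound}. It
is also non-negative on $\NE_{\omega\geq0}$. Since $\NE_{\Nlc}=\{0\}$,
statement (1) shows that
\[
D+\varepsilon\omega
=(1+\varepsilon)\Bigl(\omega+\frac{\lambda}{1+\varepsilon}H\Bigr)
\]
is nef over $W$. This contradicts the definition of $\lambda$, and proves
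(6) and (7).\qedhere
\end{step}
\end{proof}

\end{document}
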